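# Second order Poincaré inequalities without the gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee's second order Poincaré inequality bounds the distance from $g(X)$ to a normal law by a product of $L^4$ norms of the gradient and the Hessian of $g$. We show that, for Gaussian $X$, the gradient can be removed and one moment of the operator norm of the Hessian suffices. This holds in total variation and in every Wasserstein distance, with a sharp constant for $W_2$. We also strengthen Chatterjee's non-Gaussian and random matrix theorems. As an application, the central limit theorem for $\operatorname{Tr}A^p$, where $A$ is an $n\times n$ Gaussian Toeplitz matrix, has a sharp threshold at $p=\log n$.

## 1. Introduction

Let $X$ be a random vector in $\mathbb R^n$, let $g\in C^2(\mathbb R^n)$, and suppose that $F=g(X)$ is not constant. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the $L^p$ norm, $W_p$ for the Wasserstein distance, and $Z$ for a standard normal variable. Put
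$$h=\|\nabla^2g(X)\|,\qquad \mu=\mathbb EF,\qquad \sigma^2=\operatorname{Var}F,\qquad \rho=\sqrt{\pi/2}\;\mathbb E|F-\mu|,$$
$$\kappa_0=\Big(\sum_i\mathbb E(\partial_ig(X))^4\Big)^{1/2},\qquad \kappa_1=\|\nabla g(X)\|_4,\qquad \kappa_2=\|h\|_4 .$$
If $F$ is normal, then $\rho=\sigma$.

### Previous results

Let $\mathcal L(c_1,c_2)$ be the class of laws of $\varphi(Z)$ with $\varphi\in C^2$, $|\varphi'|\le c_1$ and $|\varphi''|\le c_2$. For independent $X_i$ in this class, Chatterjee [4, Theorem 2.2] proved
$$d_{TV}(F,\mathcal N(\mu,\sigma^2))\le \frac{2\sqrt5\,(c_1c_2\kappa_0+c_1^3\kappa_1\kappa_2)}{\sigma^2}.\tag{1}$$
In the standard Gaussian case, Nourdin, Peccati and Reinert [9] obtained the bound $\sqrt{10}\,\kappa_1\kappa_2/\sigma^2$, also in infinite dimensions. Vidotto [15] obtained the bound $4\mathcal V/\sigma^2$, where
$$\mathcal V^2=\sum_{i,j}\big\|\big((\nabla^2g(X))^2\big)_{ij}\big\|_2\;\big\|\partial_ig(X)\,\partial_jg(X)\big\|_2 .$$
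Vidotto and Zheng [16] give Hilbert-valued versions. Combining the proof of (1) with [6] gives a $W_2$ bound of order $\kappa_1\kappa_2/\sigma$.

To my knowledge these are the best general Gaussian results. They all need fourth moments, and they all contain the gradient, which can be arbitrarily large compared with $\sigma$. On Poisson space, Trauthwein [14] lowered the moment requirement to $2+\varepsilon$, using a $p$-Poincaré inequality that fails for Gaussian measures.

### New results

**Theorem 1.** *Let $X$ be standard Gaussian.*

*(a) If $h\in L^2$, then*
$$\inf_{a\ge0}W_2(F,\mathcal N(\mu,a^2))\le\frac{\|h\|_2}{\sqrt2},\qquad W_2(F,\mathcal N(\mu,\sigma^2))\le\|h\|_2 .$$

*(b) If $h\in L^2$, then*
$$d_{TV}(F,\mathcal N(\mu,\sigma^2))\le 2.02\,\frac{\|h\|_2}{\sigma}.$$

*(c) If $h\in L^1$, then*
$$d_{TV}(F,\mathcal N(\mu,\rho^2))\le 100\,\frac{\mathbb Eh}{\rho},\qquad W_p(F,\mathcal N(\mu,\rho^2))\le 60\,p\,\|h\|_p\quad(1\le p<\infty).$$

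Since $\sigma\le\kappa_1$, part (b) implies the Gaussian bounds of [4, 9]. Proposition 7 below implies both (b), up to the constant, and Vidotto's total variation bound. Section 6 shows that the constant $1/\sqrt2$, the moment exponent $1$ and the linear growth in $p$ are optimal. It also gives an example where (b) has the exact order while all the earlier bounds diverge.

The constants are dimension free, so Theorem 1 extends to the Malliavin spaces $\mathbb D^{2,p}$ by density of cylindrical functionals. For a Gaussian vector with covariance $\Sigma$, a linear change of variables replaces $h$ by $\|\Sigma\|h$.

**Theorem 2.** *Let $X_i=\varphi_i(Z_i)$, where the $Z_i$ are independent standard normals and the $\varphi_i$ are $c_1$-Lipschitz. If $\|h\|_2$ and $\kappa_0$ are finite, then*
$$d_{TV}(F,\mathcal N(\mu,\sigma^2))\le 5c_1^2\Big(\frac{\|h\|_2}{\sigma}+\frac{\kappa_0}{\sigma^2}\Big).\tag{2}$$
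*If the $X_i$ are in $\mathcal L(c_1,c_2)$, then also*
$$d_{TV}(F,\mathcal N(\mu,\sigma^2))\le 3\Big(\frac{c_1^2\|h\|_2}{\sigma}+\frac{c_1c_2\kappa_0}{\sigma^2}\Big).\tag{3}$$

Since $\sigma\le c_1\kappa_1$, (3) implies (1). Inequality (2) removes the hypothesis on $\varphi_i''$ altogether.

**Corollary 3.** *(a) In the setting and notation of Chatterjee's random matrix theorem [4, Theorem 3.1], its two bounds may be replaced by*
$$3\Big(\frac{c_1^2\|\eta_2(X)\|_2}{\sigma}+\frac{c_1c_2\|\eta_0(X)\eta_1(X)\|_2}{\sigma^2}\Big)\qquad\text{and}\qquad 2.02\,\frac{\|\Sigma\|\,\|\eta_2(X)\|_2}{\sigma}.$$

*(b) Let $A=A_0+\sum_iX_iA_i$, with $X$ standard Gaussian and $A_0,A_i$ fixed Hermitian matrices. Put $\nu=\sup_{|x|=1}\|\sum_ix_iA_i\|_{HS}$. If $f\in C^2(\mathbb R)$ has bounded second derivative and $F=\operatorname{Tr}f(A)$, then*
$$W_2(F,\mathcal N(\mu,\sigma^2))\le\nu^2\|f''\|_\infty,\qquad d_{TV}(F,\mathcal N(\mu,\sigma^2))\le2.02\,\nu^2\|f''\|_\infty/\sigma .$$

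Finally, let $A=n^{-1/2}(X_{|i-j|})_{i,j\le n}$, with $X_0,\dots,X_{n-1}$ independent standard normals. Chatterjee [4, Theorem 4.5] proved a central limit theorem for $\operatorname{Tr}A^p$ when $p=o(\log n/\log\log n)$. Later work treats other entry laws and patterns [7, 12], but I know of no larger range of $p$.

**Theorem 4.** *Let $F=\operatorname{Tr}A^p$ for this Toeplitz matrix, with $p=p_n\ge1$ and $n\to\infty$. Put $I(\alpha)=1-\alpha+\alpha\log\alpha$, and fix $\delta\in(0,1)$.*

*(a) If $p\le\log n$, then $d_{TV}(F,\mathcal N(\mu,\sigma^2))\le n^{-I(p/\log n)/2+o(1)}$. In particular, this distance tends to $0$ if $p\le(1-\delta)\log n$.*

*(b) If $p\ge(1+\delta)\log n$, then $(F-\mu)/\sigma\to0$ in $L^1$. Thus the central limit theorem fails.*

The earlier inequalities cannot reach this threshold; see the remark at the end of Section 7.

**Method.** We work with the martingale $v_t=\mathbb E[\nabla g(B_1)\mid\mathcal F_t]$. Its time-averaged energy is exactly $\sigma^2$, and the fluctuations of its *length* are controlled by $h$ alone. The coupling in Theorem 1(a) is of the type used by Eldan, Mikulincer and Zhai [5] for sums. The Clark–Ocone formula was combined with Stein's method by Privault and Torrisi [11].

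## 2. Tools

We use the Maurey–Pisier inequality [10, Theorem 2.2]. If $Y\sim\mathcal N(y,tI)$, $f$ is locally Lipschitz and $\nabla f(Y)\in L^p$, then $f(Y)\in L^p$ and
$$\|f(Y)-\mathbb Ef(Y)\|_p\le\gamma_p\sqrt t\,\|\nabla f(Y)\|_p,\qquad\gamma_p=\tfrac\pi2\|Z\|_p,\quad 1\le p<\infty.\tag{4}$$
Note that $\gamma_1=\sqrt{\pi/2}$. For $p=2$ the constant may be replaced by $1$, by the Poincaré inequality.

**Reduction.** Let $X$ be Gaussian and $h\in L^p$. Applying (4) twice shows that $\nabla g(X)$ and $g(X)$ are in $L^p$. Let $\chi$ be a smooth compactly supported function equal to $1$ near $0$. As $r\to\infty$, the function $g(x)\chi(x/r)$ and its first two derivatives converge to those of $g$ in Gaussian $L^p$, and the corresponding laws converge in total variation. All our inequalities pass to this limit. In Sections 2–4 we may therefore assume that $g,\nabla g,\nabla^2g$ are bounded and that $\mu=0$.

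**The martingale.** Let $X=B_1$, where $B$ is a Brownian motion in $\mathbb R^n$ with filtration $(\mathcal F_t)$. Put $g_t(x)=\mathbb Eg(x+B_{1-t})$, $H=\nabla^2g(X)$, and
$$M_t=g_t(B_t),\qquad v_t=\nabla g_t(B_t),\qquad H_t=\nabla^2g_t(B_t).$$
These are the conditional expectations of $F$, $v_1=\nabla g(X)$ and $H$ given $\mathcal F_t$. By Itô's formula,
$$F=\int_0^1v_t\cdot dB_t,\qquad\sigma^2=\int_0^1\mathbb E|v_t|^2\,dt.\tag{5}$$
Let $e_t=v_t/|v_t|$, or a fixed unit vector if $v_t=0$. Set
$$m_t=\mathbb E|v_t|,\qquad s^2=\int_0^1m_t^2\,dt .$$
The function $m_t$ is continuous and nondecreasing, and $m_1>0$. Hence $s>0$.

Let $u$ be bounded and predictable, and let $\psi\in C^1_b(\mathbb R)$. The martingale representation of $\psi(F)$ has integrand $\mathbb E[\psi'(F)v_1\mid\mathcal F_t]$. Itô's isometry therefore gives
$$\mathbb E\Big[\psi(F)\int_0^1u_t\cdot dB_t\Big]=\mathbb E\Big[\psi'(F)\int_0^1\langle v_1,u_t\rangle\,dt\Big].\tag{6}$$

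**Lemma 5.** *For $1\le p<\infty$,*
$$\big\||v_t|-m_t\big\|_p\le\gamma_p\sqrt t\,\|h\|_p,\qquad\|\langle v_1-v_t,e_t\rangle\|_p\le\gamma_p\sqrt{1-t}\,\|h\|_p .$$
*For $p=2$, the constant $\gamma_p$ may be replaced by $1$.*

*Proof.* The function $|\nabla g_t|$ is Lipschitz, with gradient of norm at most $\|\nabla^2g_t\|$ almost everywhere. Also $\|H_t\|\le\mathbb E[h\mid\mathcal F_t]$. So (4) gives the first bound.

For the second, condition on $\mathcal F_t$ and apply (4) to $x\mapsto\langle\nabla g(x),e_t\rangle$ under $\mathcal N(B_t,(1-t)I)$. Its mean is $\langle v_t,e_t\rangle$, and its gradient at $X$ is $He_t$. ∎

The next lemma is Stein's method with a remainder term. The Wasserstein part follows the interpolation argument of [6, 3].

**Lemma 6.** *Suppose that $F,T,R$ have finite moments of all orders, and that*
$$\mathbb E[F\psi(F)]=\mathbb E[T\psi'(F)]+\mathbb E[R\psi(F)]\qquad\text{for all }\psi\in C_b^1(\mathbb R).$$
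*Then, for $a>0$ and $1\le p<\infty$,*
$$d_{TV}(F,\mathcal N(0,a^2))\le\frac{\|T-a^2\|_1}{a^2}+\sqrt{\frac\pi2}\,\frac{\|R\|_1}{a},\qquad W_p(F,\mathcal N(0,a^2))\le\|Z\|_p\frac{\|T-a^2\|_p}{a}+\|R\|_p .$$

*Proof.* By scaling, take $a=1$. Let $\phi:\mathbb R\to[0,1]$ be continuous, let $b=\mathbb E\phi(Z)$, and set
$$\psi(x)=e^{x^2/2}\int_{-\infty}^x(\phi(y)-b)e^{-y^2/2}dy=-e^{x^2/2}\int_x^\infty(\phi(y)-b)e^{-y^2/2}dy.$$
Then $\psi'=x\psi+\phi-b$ and $|\psi|\le\sqrt{\pi/2}$. We have $\phi-b\in[-b,1-b]$ and $|x|e^{x^2/2}\int_{|x|}^\infty e^{-y^2/2}dy\le1$. Hence $x\psi(x)\in[b-1,b]$, and so $|\psi'|\le1$. The first bound follows from
$$\mathbb E\phi(F)-b=\mathbb E[(1-T)\psi'(F)]-\mathbb E[R\psi(F)].$$

Now take $Z$ independent of $(F,T,R)$, and let $F_\theta=F\cos\theta+Z\sin\theta$. For $\phi\in C_c^\infty$, the hypothesis and integration by parts in $Z$ give
$$\frac d{d\theta}\mathbb E\phi(F_\theta)=\mathbb E[\phi'(F_\theta)\,\xi_\theta],\qquad\xi_\theta=(1-T)Z\cos\theta-R\sin\theta .$$
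So the laws of $F_\theta$ solve the continuity equation with velocity $\mathbb E[\xi_\theta\mid F_\theta]$. For $p>1$, the $W_p$-speed of such a curve is at most the $L^p$ norm of its velocity [1, Theorem 8.3.1]. Thus $W_p(F,Z)\le\int_0^{\pi/2}\|\xi_\theta\|_p\,d\theta$, which gives the second bound. For $p=1$, let $p\downarrow1$. ∎

Using $|\psi'|\le1$ in place of the customary bound $2$ would also halve the constants in the earlier results. That factor is incidental here.

## 3. Proof of Theorem 1(a) and (b)

**(a)** By Lévy's characterization, $\beta_t=\int_0^te_r\cdot dB_r$ is a real Brownian motion. By (5), $F=\int_0^1|v_t|\,d\beta_t$. Since $m_t$ is deterministic, $G=\int_0^1m_t\,d\beta_t$ has law $\mathcal N(0,s^2)$. By Lemma 5,
$$\mathbb E(F-G)^2=\sigma^2-s^2=\int_0^1\operatorname{Var}|v_t|\,dt\le\tfrac12\|h\|_2^2 .$$
Moreover $\mathbb E[FG]=s^2$, so
$$\mathbb E(F-\sigma G/s)^2=2\sigma(\sigma-s)\le2(\sigma^2-s^2)\le\|h\|_2^2 .$$

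**(b)** By (5) and (6), Lemma 6 applies with $R=0$ and $T=\int_0^1\langle v_1,v_t\rangle\,dt$. It gives
$$\sigma^2d_{TV}(F,\mathcal N(0,\sigma^2))\le\int_0^1\Big(\mathbb E|\langle v_1-v_t,v_t\rangle|+\mathbb E\big||v_t|^2-\mathbb E|v_t|^2\big|\Big)dt.\tag{7}$$
By Cauchy–Schwarz and Lemma 5, the first term is at most $\sqrt{1-t}\,\|h\|_2\|v_t\|_2$.

For any $Y\in L^2$, with $a=\|Y\|_2$, we have
$$\mathbb E|Y^2-a^2|\le\|Y-a\|_2\|Y+a\|_2=2a\sqrt{\operatorname{Var}Y}.$$
So the second term is at most $2\sqrt t\,\|h\|_2\|v_t\|_2$.

Put $\omega(t)=\sqrt{1-t}+2\sqrt t$. Then $\int_0^1\omega=2$ and $\int_0^1\omega^2=(5+\pi)/2<2.02^2$. By Cauchy–Schwarz and (5),
$$\int_0^1\omega(t)\|v_t\|_2\,dt\le2.02\,\sigma.\tag{8}$$
This proves (b). ∎

The same decomposition gives a bound in which the Hessian acts only on the smoothed gradient.

**Proposition 7.** *If $X$ is standard Gaussian and $h\in L^2$, then*
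$$d_{TV}(F,\mathcal N(\mu,\sigma^2))\le\frac{\sqrt{\pi/2}}{\sigma^2}\int_0^1\omega(t)\,\mathbb E|Hv_t|\,dt\le2.53\,\min\Big(\frac{\|h\|_2}\sigma,\frac{\mathcal V}{\sigma^2}\Big).$$

*Proof.* Apply (4) with $p=1$ to both terms of (7), conditioning on $\mathcal F_t$ for the first. The two gradients are $Hv_t$ and $2H_tv_t=2\mathbb E[Hv_t\mid\mathcal F_t]$. This gives the first inequality.

For the second, combine $\mathbb E|Hv_t|\le\|h\|_2\|v_t\|_2$ with (8). Also $v_tv_t^T\preceq\mathbb E[v_1v_1^T\mid\mathcal F_t]$, so
$$\mathbb E|Hv_t|^2\le\mathbb E\operatorname{Tr}\big(H^2\,\mathbb E[v_1v_1^T\mid\mathcal F_t]\big)\le\mathcal V^2 .\qquad∎$$

## 4. Proof of Theorem 1(c)

With only one moment of $h$, the product $h|v_t|$ cannot be controlled. We therefore stop the martingale when $|v_t|$ becomes large, and restart it at dyadic times.

Fix $p\ge1$ and put $\Delta=\gamma_p\|h\|_p$. Let $t_k=1-2^{-k}$. For $k\ge1$ define
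$$I_k=(t_{k-1},t_k],\qquad a_k=m_{t_k},\qquad\tau_k=t_k\wedge\inf\{t\ge t_{k-1}:|v_t|\ge2a_k\},\qquad\Omega_k=\{\tau_k<t_k\}.$$

**Step 1: the stopping events.** Let $Y_k=|v_{t_k}|-a_k$. Lemma 5 gives $\|Y_k\|_p\le\Delta$. Since $|v_t|$ is a continuous submartingale, on $\Omega_k$ we have
$$\mathbb E[Y_k\mid\mathcal F_{\tau_k}]\ge|v_{\tau_k}|-a_k\ge a_k .$$
Consequently
$$a_k\,\mathbb P(\Omega_k)^{1/p}\le\Delta,\qquad\big\||v_{t_k}|\mathbf 1_{\Omega_k}\big\|_p\le2\Delta.\tag{9}$$

Let $\chi_t$ be the indicator of the predictable set $\bigcup_k(t_{k-1},\tau_k]$, and put
$$T=\int_0^1\chi_t\langle v_1,v_t\rangle\,dt,\qquad R=\int_0^1(1-\chi_t)\,v_t\cdot dB_t=\sum_{k\ge1}(M_{t_k}-M_{\tau_k}).$$
By (6) with $u_t=\chi_tv_t$, these satisfy the hypothesis of Lemma 6.

**Step 2: the remainder.** Given $\mathcal F_{\tau_k}$, the vector $B_{t_k}$ is Gaussian with covariance $(t_k-\tau_k)I$, and $t_k-\tau_k\le2^{-k}\mathbf 1_{\Omega_k}$. Apply (4) conditionally to $g_{t_k}$, and then use (9):
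$$\|M_{t_k}-M_{\tau_k}\|_p\le\gamma_p2^{-k/2}\big\||v_{t_k}|\mathbf 1_{\Omega_k}\big\|_p\le2\gamma_p2^{-k/2}\Delta .$$
Summing over $k$ gives
$$\|R\|_p\le5\gamma_p\Delta.\tag{10}$$

**Step 3: the main term.** For $t\in I_k$ we have $\chi_t|v_t|\le2a_k$, $m_t\le a_k$ and $1-\chi_t\le\mathbf 1_{\Omega_k}$. Write
$$\chi_t\langle v_1,v_t\rangle-m_t^2=\chi_t|v_t|\langle v_1-v_t,e_t\rangle+\chi_t(|v_t|+m_t)(|v_t|-m_t)-(1-\chi_t)m_t^2 .$$
By Lemma 5 and (9), the three terms have $L^p$ norms at most $2a_k\Delta$, $3a_k\Delta$ and $a_k\Delta$. Since $m_t$ is nondecreasing,
$$\sum_k2^{-k}a_k\le2\sum_k\int_{I_{k+1}}m_t\,dt\le2s.$$
Therefore
$$\|T-s^2\|_p\le12s\Delta.\tag{11}$$

**Step 4: conclusion.** Lemma 6, (10) and (11) give
$$W_p(F,\mathcal N(0,s^2))\le\Big(\frac{5\pi^2}4+6\pi\Big)\|Z\|_p^2\,\|h\|_p\le31.2\,\|Z\|_p^2\,\|h\|_p .$$
Taking $p=1$ and testing against $|x|$ shows that $|\rho-s|\le25\,\mathbb Eh$. Since $\|Z\|_p\le\sqrt p$, the triangle inequality gives
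$$W_p(F,\mathcal N(0,\rho^2))\le(31.2\,p+25\sqrt p)\|h\|_p\le60\,p\,\|h\|_p .$$

For total variation we may assume $\mathbb Eh\le\rho/100$, so that $s\le5\rho/4$. With $p=1$, (10) and (11) give
$$\|T-\rho^2\|_1\le12s\Delta+|s-\rho|(s+\rho)\le76\rho\,\mathbb Eh,\qquad\sqrt{\pi/2}\,\|R\|_1\le10\,\mathbb Eh .$$
Apply Lemma 6 with $a=\rho$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

Let $f(z)=g(\varphi_1(z_1),\dots,\varphi_n(z_n))$. Since $\kappa_0<\infty$, inequality (4) gives $F\in L^4$. The cutoff of Section 2 therefore preserves $\mu,\sigma,\kappa_0,\|h\|_2$ in the limit, and we may assume that $g$ has compact support.

For (2) we may also mollify the $\varphi_i$. This keeps them $c_1$-Lipschitz and gives them bounded second derivatives. The same four quantities converge by bounded convergence, and $d_{TV}$ is lower semicontinuous under weak convergence.

Thus we may assume $f\in C_b^2$. In this section $v_t,H,H_t$ refer to $f$, while $h$ and $\kappa_0$ still refer to $g$. With $D=\operatorname{diag}(\varphi_i')$,
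$$H=D\,\nabla^2g(X)\,D+\operatorname{diag}\big(\varphi_i''\,\partial_ig(X)\big),\qquad\|v_{t,i}\|_4\le\|v_{1,i}\|_4\le c_1\|\partial_ig(X)\|_4.\tag{12}$$

**Proof of (3).** By (12) and Cauchy–Schwarz,
$$\mathbb E|Hv_t|\le c_1^2\|h\|_2\|v_t\|_2+c_1c_2\kappa_0 .$$
Insert this in the first inequality of Proposition 7, and use (8) and $\int\omega=2$. ∎

**Proof of (2).** Let $H^\circ$ be $H$ with its diagonal set to zero. By (12), $\|H^\circ\|\le2c_1^2h$. Define
$$k_t^2=\mathbb E[\|H^\circ\|^2\mid\mathcal F_t],\qquad q_t^2=\sum_jv_{t,j}^2\,\mathbb E[v_{1,j}^2\mid\mathcal F_t].$$
Then $\|k_t\|_2\le2c_1^2\|h\|_2$ and $\mathbb Eq_t\le c_1^2\kappa_0$. We estimate the two terms of (7) for $t<1$.

Given $\mathcal F_t$, the coordinates of $B_1$ are independent with variance $1-t$. For each $j$, split
$$\langle v_1,v_t\rangle=\sum_{i\ne j}v_{t,i}\,\partial_if(B_1)+v_{t,j}v_{1,j}.$$
The derivative of the first part in coordinate $j$ is $(H^\circ v_t)_j$. Bound its variance in that coordinate by the Poincaré inequality, and bound the variance of the second part by its second moment. The Efron–Stein and Minkowski inequalities then give
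$$\operatorname{Var}(\langle v_1,v_t\rangle\mid\mathcal F_t)^{1/2}\le\sqrt{1-t}\,k_t|v_t|+q_t .$$

Next, Gaussian integration by parts gives
$$(H_t)_{jj}=\frac{\mathbb E[v_{1,j}(B_1-B_t)_j\mid\mathcal F_t]}{1-t}.$$
Hence $|H_tv_t|\le k_t|v_t|+q_t/\sqrt{1-t}$. By (4), the second term of (7) is at most $\sqrt{2\pi t}\;\mathbb E|H_tv_t|$.

Altogether,
$$\sigma^2d_{TV}\le2c_1^2\|h\|_2\int_0^1\big(\sqrt{1-t}+\sqrt{2\pi t}\big)\|v_t\|_2\,dt+c_1^2\kappa_0\int_0^1\Big(1+\sqrt{\frac{2\pi t}{1-t}}\Big)dt .$$
By Cauchy–Schwarz and (5), the first integral is at most $(\frac12+\pi+\frac\pi4\sqrt{2\pi})^{1/2}\sigma<2.4\,\sigma$. The second equals $1+\frac\pi2\sqrt{2\pi}<5$. ∎

**Proof of Corollary 3.** For $g(x)=\operatorname{Re}\operatorname{Tr}f(A(x))$, Chatterjee proves in [4, Section 5.2] that $\|\nabla^2g\|\le\eta_2$ and $\sum_i|\partial_ig|^4\le\eta_0^2\eta_1^2$. So (a) follows from (3) and Theorem 1(b).

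For (b), let $A,B$ be Hermitian. In an eigenbasis of $A$, the Daleckii–Krein formula [2, Chapter V] gives
$$\frac{d^2}{dt^2}\Big|_{t=0}\operatorname{Tr}f(A+tB)=\sum_{i,j}\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}\,|B_{ij}|^2,$$
where the quotient means $f''(\lambda_i)$ if $\lambda_i=\lambda_j$. Thus
$$h\le\nu^2\sup_{|x|\le\|A\|}|f''(x)|,\tag{13}$$
and Theorem 1 applies. ∎

## 6. Optimality of Theorem 1

**The constant $1/\sqrt2$.** Take $g(x)=x+\frac\varepsilon2(x^2-1)$, so that $h=\varepsilon$. The nondecreasing function $\tilde g(x)=g(\max(x,-1/\varepsilon))$ satisfies $\|\tilde g(Z)-g(Z)\|_2=o(\varepsilon)$. The monotone coupling is optimal on the line. So, uniformly in $a\ge0$,
$$W_2(g(Z),\mathcal N(0,a^2))=\|g(Z)-aZ\|_2+o(\varepsilon)\ge\varepsilon/\sqrt2+o(\varepsilon).$$

**The moment exponent.** Take $g(x)=\sqrt{x^2+\varepsilon^2}$ and let $\varepsilon\to0$. Then $\mathbb Eh$ stays bounded and $h\to0$ almost surely, so $\mathbb Eh^q\to0$ for every $0<q<1$. But $F\to|Z|$, which is not normal. Hence no moment of order below one suffices. Also, $\rho$ cannot be replaced by $\sigma$ in (c): for $g(x)=e^{x^2/4}$ we have $h\in L^1$ and $\sigma=\infty$.

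**The growth in $p$.** For $g(x)=x^2/2$ we have $h=1$, while $W_p\ge\|F-\mu\|_p-\rho\|Z\|_p$ grows linearly in $p$.

**The gradient factor is a real loss.** Fix a small $\varepsilon>0$, put $\lambda^2=\varepsilon\sqrt n$, and take
$$g(x)=x_0+\frac\varepsilon2(x_0^2-1)+\frac1{\sqrt n}\sum_{i=1}^n\sin(\lambda x_i).$$
Then $\mu=0$, $h=\varepsilon$ and $1\le\sigma^2\le2$. As $n\to\infty$, both $\kappa_1\kappa_2$ and $\mathcal V$ are at least of order $\varepsilon\lambda$. So the bounds of [4, 9, 15] diverge, whereas Theorem 1(b) gives $2.02\,\varepsilon$. This is the true order. Indeed, $\sin$ has mean zero under every centred normal law, while the classical central limit theorem and a Taylor expansion give
$$\lim_{n\to\infty}\mathbb E\sin F=-\tfrac12e^{-3/4}\varepsilon+O(\varepsilon^2).$$

## 7. Proof of Theorem 4

Write $A(x)=n^{-1/2}(x_{|i-j|})$, so that $A=A(X)$ and $\|A(x)\|_{HS}^2\le2|x|^2$. By Cauchy–Schwarz and (13),
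$$|\nabla F|\le\sqrt2\,p\,(\operatorname{Tr}A^{2p-2})^{1/2},\qquad h\le2p^2\|A\|^{p-2}\quad(p\ge2).\tag{14}$$

For $u\in\mathbb C^m$, let $\hat u(\theta)=\sum_ju_je^{ij\theta}$ and $r_k=\sum_ju_{j+k}\bar u_j$. Define
$$Q_m=\max_{|u|=1}\int_0^{2\pi}|\hat u|^4\,\frac{d\theta}{2\pi}=\max_{|u|=1}\sum_{|k|<m}|r_k|^2 .$$
The second form shows that the maximum is attained at a nonnegative vector. The constant vector gives $Q_m\ge2m/3$, and the bound $|\hat u|^2\le m$ gives $Q_m\le m$. The triangle inequality in $L^4$ gives $Q_{m+l}^{1/4}\le Q_m^{1/4}+l^{1/4}$. For $n\ge6$, put
$$K=\frac{Q_n-1}n\in[\tfrac12,1],\qquad\Lambda(k)=\frac{2k}e\max(n^{1/k},2).$$
We will use Stirling's bounds $(2k/e)^k\le\mathbb EZ^{2k}\le\sqrt2\,(2k/e)^k$.

This variational constant, and the idea of localizing a circulant extension in Fourier space, come from the work of Sen and Virág [13] on the top eigenvalue.

**Lemma 8.** *For all $p\ge1$, we have $\sigma^2\ge(K\Lambda(p))^p/(16p^2)$.*

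*Proof.* Let $y$ be a unit vector with $A(y)\succeq0$, and let $\lambda=\|A(y)\|$. We claim that
$$\mathbb E\langle\nabla F,y\rangle^2\ge\lambda^{2p}\,\mathbb EZ^{2p-2}.\tag{15}$$
Write $X=Zy+X'$ with $X'$ independent of $Z$, and let $q(z)=\mathbb E\operatorname{Tr}(zA(y)+A(X'))^p$. Then $\mathbb E[\langle\nabla F,y\rangle\mid Z]=q'(Z)$. So it suffices to show that $|q'(z)|\ge\lambda^p|z|^{p-1}$.

Suppose $p$ is odd, and let $w$ be a top unit eigenvector of $A(y)$. Since $A^{p-1}\succeq0$ and $A(y)\succeq\lambda ww^T$, Jensen's inequality gives
$$q'(z)\ge p\lambda\,\mathbb E[\langle w,A^{p-1}w\rangle\mid Z=z]\ge p\lambda^pz^{p-1}.\tag{16}$$

Suppose $p$ is even. Then $q$ is even and convex. The Clarkson–McCarthy inequality [8] states that $\operatorname{Tr}(S+T)^p+\operatorname{Tr}(S-T)^p\ge2\operatorname{Tr}S^p+2\operatorname{Tr}T^p$ for Hermitian $S,T$. Hence $zq'(z)\ge q(z)-q(0)\ge\lambda^pz^p$. This proves (15).

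Let $u\ge0$ attain $Q_n$, so that $0\le r_k\le r_0=1$. Put
$$x_\theta=(r_k\cos k\theta)_{0\le k<n},\qquad b_\theta=\sum_{|k|<n}r_k^2\cos^2k\theta,\qquad\beta_\theta=\frac{2(b_\theta-1)}n\ge0 .$$
The matrix $\sqrt n\,A(x_\theta)$ is the Schur product of the positive semidefinite matrices $(r_{i-j})$ and $(\cos(i-j)\theta)$, so it is positive semidefinite. Testing on the vector $(u_je^{ij\theta})_j$ gives $\|A(x_\theta)\|\ge b_\theta/\sqrt n$. Since $|x_\theta|^2=(b_\theta+1)/2$, we obtain
$$\|A(x_\theta)\|^2/|x_\theta|^2\ge\beta_\theta,\qquad|x_\theta|^2\ge n\beta_\theta/4 .$$

The mean of $\beta_\theta$ over $\theta$ is $K$. Orthogonality of the cosines, (15) and Jensen's inequality give
$$\mathbb E|\nabla F|^2\ge\int_0^{2\pi}\mathbb E\langle\nabla F,x_\theta\rangle^2\,\frac{d\theta}{2\pi}\ge\frac n4K^{p+1}\,\mathbb EZ^{2p-2}.$$
Since $\beta_0=2K$, (15) also gives $\mathbb E|\nabla F|^2\ge(2K)^p\,\mathbb EZ^{2p-2}$.

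Finally, $F$ is a polynomial of degree $p$, so its Hermite expansion gives $\mathbb E|\nabla F|^2\le p\sigma^2$. The lemma follows from $K\ge\frac12$ and $\mathbb EZ^{2p-2}\ge(2p/e)^p/(2p)$. ∎

**Lemma 9.** *Uniformly over integers $k\ge\frac12\log n$, we have $(\mathbb E\operatorname{Tr}A^{2k})^{1/k}\le(1+o(1))K\Lambda(k)$.*

*Proof.* **Circulant extension.** Let $N=4n+1$ and $\zeta=e^{2\pi i/N}$. Take further independent standard normals $X_n,\dots,X_{2n}$. Let $\tilde A=n^{-1/2}(X_{\operatorname{dist}(x,y)})_{x,y\in\mathbb Z_N}$, where dist is the cyclic distance. Then $A$ is the compression of $\tilde A$ to the coordinates $1,\dots,n$.

The eigenvectors of $\tilde A$ are $f_j=N^{-1/2}(\zeta^{jx})_x$, with eigenvalues
$$d_j=n^{-1/2}\Big(X_0+2\sum_{l=1}^{2n}X_l\cos\frac{2\pi jl}N\Big).$$
Summing the cosines gives $n\,\mathbb E[d_jd_l]=N(\mathbf 1_{j=l}+\mathbf 1_{j=-l})-1$. So, for real $c_j$,
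$$\operatorname{Var}\sum_jc_jd_j\le\frac Nn\sum_j(c_j^2+c_jc_{-j}).\tag{17}$$
In particular, $(\mathbb E\|\tilde A\|^{2k})^{1/(2k)}\le N^{1/(2k)}\sqrt{10}\,\|Z\|_{2k}=O(\sqrt k)$.

**Localization.** Fix $\varepsilon\in(0,\frac14)$, let $L=\lceil7\varepsilon^{-4}\rceil$, and take $n\ge L$. For $a\in\mathbb Z_N$ let $S_a=\{a,\dots,a+L-1\}$, and let $\Pi_a$ be the orthogonal projection onto the span of $\{f_j:j\in S_a\}$. We have $\sum_a\Pi_a=LI$, and each $\Pi_a$ commutes with $\tilde A$. Hence $Vu=(L^{-1/2}\Pi_au)_a$ is an isometry from $\mathbb C^n$ into $\bigoplus_a\mathbb C^N$, and
$$A=V^*\Big(\bigoplus_a\Pi_a\tilde A\Pi_a\Big)V .$$

Let $J$ be the set of points within cyclic distance $\varepsilon n$ of $\{1,\dots,n\}$. It is an interval of length $m\le(1+2\varepsilon)n$. Let $P$ be the coordinate projection onto $J$. The kernel $D(z)=\sum_{l=0}^{L-1}\zeta^{lz}$ satisfies $|D(z)|\le N/(2\operatorname{dist}(z,0))$, and
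$$(\Pi_au)_x=\frac1N\sum_y\zeta^{a(x-y)}D(x-y)\,u_y .$$
For a unit vector $u\in\mathbb C^n$, Parseval's identity in $a$ gives
$$\frac1L\sum_a|(I-P)\Pi_au|^2=\frac1{NL}\sum_y|u_y|^2\sum_{x\notin J}|D(x-y)|^2\le\frac1L\Big(\frac N{2\varepsilon n}\Big)^2\le\varepsilon^2 .$$
That is, $\|V-(\bigoplus_aP)V\|\le\varepsilon$. With $G_a=P\Pi_a\tilde A\Pi_aP$, it follows that $\|A-V^*(\bigoplus_aG_a)V\|\le2\varepsilon\|\tilde A\|$. Now take Schatten $2k$-norms and then $L^{2k}$ norms. Since $n^{1/(2k)}\le e$, we get
$$(\mathbb E\operatorname{Tr}A^{2k})^{1/(2k)}\le\Big(\sum_a\mathbb E\operatorname{Tr}G_a^{2k}\Big)^{1/(2k)}+C\varepsilon\sqrt k,\tag{18}$$
where $C$ is an absolute constant.

**The blocks.** The range of the Hermitian matrix $G_a$ lies in the deterministic space $U_a=P(\operatorname{Ran}\Pi_a)$, which has dimension at most $L$. A unit vector $w\in U_a$ is supported in $J$, so $|\hat w|^4$ is a trigonometric polynomial of degree at most $2m-2<N$. Therefore
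$$\sum_j|\langle f_j,w\rangle|^4=\frac1N\int_0^{2\pi}|\hat w|^4\,\frac{d\theta}{2\pi}\le\frac{Q_m}N .$$
The variable $\langle w,G_aw\rangle=\sum_{j\in S_a}|\langle f_j,w\rangle|^2d_j$ is a centred Gaussian. By (17), its variance is at most $Q_m/n$ if $S_a\cap(-S_a)=\emptyset$, and at most $2Q_m/n$ otherwise. Since $N$ is odd, the second case occurs for at most $2L$ values of $a$.

The unit sphere of $U_a$ has an $\varepsilon$-net with at most $(3/\varepsilon)^{2L}$ points. Over this net, $\|G_a\|\le(1-2\varepsilon)^{-1}\max_w|\langle w,G_aw\rangle|$. Thus
$$\sum_a\mathbb E\operatorname{Tr}G_a^{2k}\le L\Big(\frac3\varepsilon\Big)^{2L}(N+2L\,2^k)\Big(\frac{Q_m/n}{(1-2\varepsilon)^2}\Big)^k\mathbb EZ^{2k}\le C_\varepsilon\Big(\frac{\Lambda(k)\,Q_m/n}{(1-2\varepsilon)^2}\Big)^k .$$
Insert this in (18). We have $(Q_m/n)^{1/4}\le(K+1/n)^{1/4}+(2\varepsilon)^{1/4}$ and $K\Lambda(k)\ge k/2$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

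**Proof of Theorem 4(a).** For $p=1$, the variable $F$ is normal. For $2\le p\le\log n$, take $k=\lceil\log n\rceil$, so that $\Lambda(k)=(2+o(1))\log n$. By (14) and Lemma 9,
$$\|h\|_2^2\le4p^4(\mathbb E\operatorname{Tr}A^{2k})^{(p-2)/k}\le4p^4\big((2+o(1))K\log n\big)^p .$$
Lemma 8 gives $\sigma^2\ge n(2Kp/e)^p/(16p^2)$. Hence
$$\frac{\|h\|_2^2}{\sigma^2}\le\frac{64p^6}n\Big((1+o(1))\frac{e\log n}p\Big)^p=n^{-I(p/\log n)+o(1)} .$$
Apply Theorem 1(b), and note that $I$ is positive and decreasing on $(0,1)$. ∎

**Proof of Theorem 4(b).** Take $k=\lceil p/(1+\delta)\rceil$. Then $k\ge\log n$, and $k\le p-1\le2k$ for large $n$. By (4), (14), monotonicity of Schatten norms and Jensen's inequality,
$$\mathbb E|F-\mu|\le\sqrt\pi\,p\,\mathbb E\big[(\operatorname{Tr}A^{2p-2})^{1/2}\big]\le\sqrt\pi\,p\,(\mathbb E\operatorname{Tr}A^{2k})^{(p-1)/(2k)} .$$
Lemmas 8 and 9 now give
$$\frac{(\mathbb E|F-\mu|)^2}{\sigma^2}\le16\pi p^4\Big((1+o(1))\frac{\Lambda(k)}{\Lambda(p)}\Big)^p .$$
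Put $r=k/p$. Since $\log n\le k$, we have $\Lambda(k)/\Lambda(p)\le r\,n^{1/k-1/p}\le re^{1-r}$. As $r\to1/(1+\delta)$, the quantity $re^{1-r}$ tends to a limit smaller than $1$. So the right side tends to $0$. ∎

**Remark: fourth moments cannot reach the threshold.** Let $p$ be odd with $\frac34\log n\le p\le\log n$. Then $\mu=0$ and $q(0)=0$. Integrating (16) with $y=x_\theta/|x_\theta|$ at $\theta=0$ gives
$$\|F\|_4^2\ge\|q(Z)\|_4^2\ge(8Kp/e)^p .$$
The Poincaré inequality, (14) and Lemma 9 give $\sigma^2\le n^{1+o(1)}(2Kp/e)^p$. Hence $\|F\|_4^2/\sigma^2\ge4^pn^{-1-o(1)}\to\infty$.

Each of the bounds in [4, 9, 15] dominates a constant multiple of $\|\Gamma-\sigma^2\|_2/\sigma^2$, for a variable $\Gamma$ with $\mathbb E[F\psi(F)]=\mathbb E[\Gamma\psi'(F)]$. Taking $\psi(x)=x^3$ gives $\|F\|_4^2\le3\|\Gamma\|_2$. So all those bounds diverge in this range, and the method of moments fails as well. Theorem 4(a) shows that the central limit theorem nevertheless holds up to $(1-\delta)\log n$. The critical window $p=(1+o(1))\log n$ is not settled here.
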